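# A short proof of bulk universality for lozenge tilings of trapezoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorin proved that random lozenge tilings of large trapezoids have a limit shape and universal bulk statistics whenever the empirical measure of the boundary lozenges converges. We give a short proof. The logarithmic derivative of the saddle-point integrand factors into an elementary function and the Stieltjes transform of a positive measure. This gives explicit descent contours that depend on the boundary data only through one complex number. A single estimate then covers liquid and frozen points, and the limit shape follows from the local limit by averaging. No support or moment assumption is needed.

## 1. Introduction

### 1.1. The model

Draw the triangular lattice with one family of lines vertical. A *site* $v=(x,n)\in\mathbb Z^2$ is the unit segment on the $n$th vertical line with midpoint at height $x+n/2$. It has a triangle $\triangleleft v$ on its left and a triangle $\triangleright v$ on its right. A lozenge tiling $\omega$ joins $\triangleright v$ to one of the triangles $\triangleleft(v+e_j)$, where
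$$e_0=(0,0),\qquad e_1=(-1,1),\qquad e_2=(0,1).$$
We then write $\omega(v)=j$. Type $0$ is the horizontal lozenge.

A *trapezoid* of width $N$ consists of the triangles $\triangleright(x,n)$ with $0\le n<N$ and $\triangleleft(x,n)$ with $0<n\le N$, where $A-n\le x\le B$. In a tiling, $N$ horizontal lozenges stick out of the right side, at sites $(t,N)$ with $t$ in some set $T\subset\mathbb Z$. A random tiling is *Gibbs* if it is uniform given $T$. Enlarging $[A,B]$ with $T$ fixed only adds forced lozenges, so we regard $\omega(x,n)$ as defined for all $x\in\mathbb Z$ and $0\le n<N$.

Let $\mathbb H$ be the open upper half-plane, $\overline{\mathbb H}=\mathbb H\cup\mathbb R$, and $U=\overline{\mathbb H}\setminus\{0,1\}$. For $\tau\in U$ and sites $u=(x,n)$, $v=(y,k)$, put
$$K_\tau(u,v)=\frac1\pi\operatorname{Im}\int_{z_*}^{\tau}\zeta^{\,y-x-1}(1-\zeta)^{k-n}\,\zeta'(z)\,dz,\qquad \zeta=\zeta(z)=\frac{z-1}{z}.\tag{1}$$
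The path lies in $U$, and $z_*=2$ if $n\le k$, while $z_*=\frac12$ if $n>k$. This is the incomplete beta kernel of complex slope $\xi=\zeta(\tau)$.

Set $\epsilon_0=\epsilon_1=1$ and $\epsilon_2=-1$. A random tiling *has kernel* $K$ if, for distinct sites $v_1,\dots,v_r$,
$$\mathbb P\big(\omega(v_1)=j_1,\dots,\omega(v_r)=j_r\big)=\det\big[\epsilon_{j_\alpha}K(v_\alpha+e_{j_\alpha},v_\beta)\big]_{\alpha,\beta=1}^r.\tag{2}$$
For $K_\tau$ the one-point probabilities are the normalized angles of the triangle with vertices $\tau,0,1$:
$$p_0(\tau)=\frac{\arg(\tau-1)-\arg\tau}{\pi},\qquad p_1(\tau)=\frac{\arg\tau}{\pi},\qquad p_2(\tau)=1-\frac{\arg(\tau-1)}{\pi}.$$

For $\tau\in\mathbb H$, the kernel $K_\tau$ is that of the unique translation-invariant ergodic Gibbs measure $\mathbb P_\tau$ of slope $(p_0,p_1,p_2)$ [OR, KOS, S]. As in [G1], this fact serves to identify the limit. For real $\tau\in U$, one $p_j$ equals $1$, and $\mathbb P_\tau$ denotes the frozen tiling by lozenges of type $j$.

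### 1.2. The theorem

Write $G_\nu(z)=\int\frac{\nu(dt)}{z-t}$.

**Theorem 1.** *Let $\omega_N$ be Gibbs random tilings of trapezoids of width $N$, with boundary sets $T_N$. Suppose that $\frac1N\sum_{t\in T_N}\delta_{t/N}$ converges weakly, in probability, to a deterministic probability measure $\mu$. Then there is a continuous map $\tau:\mathbb R\times(0,1)\to\overline{\mathbb H}$, depending only on $\mu$ and lying in $U$ almost everywhere, with the following properties.*

1. *(Law of large numbers.) For every bounded $\mathcal D\subset\mathbb R\times[0,1]$ whose boundary has area zero, and each $j$,*
$$N^{-2}\,\#\{v\in N\mathcal D:\omega_N(v)=j\}\longrightarrow\int_{\mathcal D}p_j(\tau(a))\,da\quad\text{in probability}.$$
2. *(Local limit.) If $o_N$ are sites with $o_N/N\to a$ and $\tau(a)\in U$, then $\omega_N(o_N+\cdot)$ converges in law to $\mathbb P_{\tau(a)}$.*
3. *(Liquid points.) For $a=(\chi,\eta)$, we have $\tau(a)\in\mathbb H$ exactly when*
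$$G_\mu\big(\chi+(1-\eta)(z-1)\big)=\log\frac z{z-1}\tag{3}$$
*has a root in $\mathbb H$, and then $\tau(a)$ is the only such root. If some versions of the three densities in part 1 are continuous and nonzero at $a$, then $\tau(a)\in\mathbb H$ and their values at $a$ are $p_j(\tau(a))$.*

This contains Gorin's main theorem [G1, Theorem 1.1], without his hypothesis (A) that $B-A=O(N)$. It also contains his more detailed local limit theorem [G1, Theorem 4.1], without its logarithmic moment hypothesis.

### 1.3. Previous proofs and what is new

Petrov [P] found a double contour integral for the kernel with fixed $T$, and deduced the local limit when $T$ consists of boundedly many intervals. Duse and Metcalfe [DM] also derived the kernel and studied the liquid region.

Gorin [G1] treated general $\mu$; see also the book [G2]. He applies steepest descent to Petrov's formula along level lines of an action that depends on all of $T$. These lines must be located, compared with their limits, and modified near the real axis, where a separate estimate is needed. He takes the law of large numbers from the variational principle [CKP]. He then matches the local and global slopes using the quantized $R$-transform [BG] and the complex Burgers equation.

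Aggarwal [A] later proved bulk universality for general domains. His much longer proof uses a multiscale local law and the steepest descent analysis of Gorin and Petrov [GP].

Our proof is also a saddle-point argument, and the limit kernel arises as a residue, as in [OR]. It has two new steps.

* **Explicit contours.** The integrand contains $R(w)/R(z)$ for a rational function $R$. We show that $R'/R=h'G_\nu$, where $\nu$ is a positive measure and $h$ is $z$ plus two logarithms. Hence $|R|$ is monotone along level lines of $\operatorname{Re}h$. This is exact for finite $N$ and holds all the way to the real axis. No contour has to be modified or passed to a limit, and $R$ is never Taylor expanded.
* **The global law from the local one.** The estimate is uniform up to real $\tau$. It therefore gives the local limit at almost every point, liquid or frozen, and averaging gives the law of large numbers with the correct slopes. This replaces the variational principle, the $R$-transform and the Burgers equation.

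The factorization is an elementary case of the factorization of generalized Nevanlinna functions [DLLS], and we prove it directly. We also rederive Petrov's formula. Apart from textbook analysis and the description of $\mathbb P_\tau$ above, the only input is the classical Kasteleyn–Kenyon formula stated next.

## 2. The kernel for fixed $T$

The Kasteleyn–Kenyon formula ([K]; [G2, Lectures 2–3]) concerns a finite subgraph of the hexagonal lattice that has a perfect matching and whose bounded faces are all hexagons. Let $D$ be its bipartite adjacency matrix, with rows and columns multiplied by arbitrary signs. Then a uniform perfect matching contains the distinct edges $(b_\alpha,w_\alpha)$ with probability $\det[D(b_\alpha,w_\alpha)D^{-1}(w_\alpha,b_\beta)]$.

Apply this to the trapezoid with the boundary triangles $\triangleleft(t,N)$, $t\in T$, removed, and with the signs $(-1)^{x+n}$. The uniform tiling then has kernel $K=D^{-1}$, where
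$$(D\psi)(\cdot,n)=\psi(\cdot,n)-\nabla\psi(\cdot,n+1),\qquad \nabla\varphi(x)=\varphi(x)-\varphi(x-1).$$
Here $\psi$ is a function on the triangles $\triangleleft(x,n)$, with the conventions $\psi(\cdot,0)=0$ and $\psi(t,N)=0$ for $t\in T$.

Let $P(Z)=\prod_{t\in T}(Z-t)$. For a site $v=(y,k)$ with $l=N-k\ge1$, put
$$Q_v(Z)=\frac1{(l-1)!}\prod_{s=1}^{l-1}(Z-y+s),\qquad r_v(Z)=l!\prod_{s=0}^{l}\frac1{Z-y+s}.$$

**Lemma 2** (Petrov's formula). *Let $u=(x,n)$ and $v=(y,k)$ with $0<n,k<N$, and let $V_u$ be the polynomial part of $Pr_u$. Then*
$$K(u,v)=\sum_{t\ge y}\operatorname*{Res}_{Z=t}\;Q_v\Big(\frac{V_u}{P}-\mathbf 1_{n>k}\,r_u\Big).\tag{4}$$

*Proof.* The function $\phi=\mathbf 1_{[y,\infty)}Q_v$ on $\mathbb Z$ satisfies $\nabla^{l}\phi=\delta_y$ by Pascal's rule. Let
$$I(Z)=\sum_{t\in T}\frac{\phi(t)}{P'(t)}\,\frac{P(Z)}{Z-t}$$
be its Lagrange interpolant on $T$, and put $\psi(\cdot,n)=\nabla^{N-n}(I-\mathbf 1_{n>k}\phi)$ for $0\le n\le N$. Then $\psi(\cdot,0)=0$ because $\deg I<N$. Also $\psi(\cdot,N)$ vanishes on $T$, and $D\psi=\delta_v$. Hence $K(u,v)=\psi(u)$.

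The residue of $r_u$ at $x-s$ is $(-1)^s\binom{N-n}{s}$, so $\nabla^{N-n}\varphi(x)=\sum_t\varphi(t)\operatorname{Res}_t r_u$ for every $\varphi$. For $\varphi=\phi$ this gives the second term of (4). For $\varphi(Z)=P(Z)/(Z-t)$ the sum is $\frac1{2\pi i}\oint\frac{Pr_u}{Z-t}\,dZ$ over a large circle, which equals $V_u(t)$. This gives the first term. ∎

## 3. The factorization

Fix a site $o=(x_0,n_0)$ with $0<n_0<N$. Put
$$m=N-n_0,\qquad Z=x_0+m(z-1),\qquad R(z)=\frac{P(Z)}{Q_o(Z)}.$$
The zeros of $Q_o$ are exactly the integers $Z$ with $0<z<1$. So the zeros and poles of $R$ are real and simple, **the poles lie in $(0,1)$, and the zeros lie outside $(0,1)$**. At infinity $R$ has a pole of order $n_0+1$.

Write $q_\tau(z)=(z-\tau)(z-\bar\tau)$. Call $\tau\in\overline{\mathbb H}$ a *pivot* of a function $F$ on $\mathbb H$ if $F=q_\tau G_\nu$ for a nonzero finite positive measure $\nu$ on $\mathbb R$. Put $\Lambda(\nu)=\int\frac{\nu(dt)}{1+t^2}$. Since $|z-t|^2\le(1+|z|^2)(1+t^2)$,
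$$-\operatorname{Im}G_\nu(z)\ \ge\ \Lambda(\nu)\,\frac{\operatorname{Im}z}{1+|z|^2}\ >\ 0\qquad(z\in\mathbb H).\tag{5}$$

**Lemma 3.** *The function $F=z(z-1)R'/R$ has a pivot $\tau$, with $\nu(\mathbb R)=n_0+1$ and $F(\tau)=0$.*

*Proof.* $F$ is a real rational function. Its finite poles are real and simple with positive residues, and $F\sim(n_0+1)z$ at infinity.

It has a zero $\tau$ that is either in $\mathbb H$, or real with $F'(\tau)\ge0$. Otherwise all poles of $1/F$ would be simple with negative residues, whereas these residues sum to $1/(n_0+1)$.

Now $F/q_\tau\sim(n_0+1)/z$, and all its poles are real and simple with positive residues. Its partial fraction expansion is the required $G_\nu$. ∎

**Lemma 4.** *A function has at most one pivot. Suppose that $F_N=q_{\tau_N}G_{\nu_N}\to F$ pointwise on $\mathbb H$, that the positive measures $\nu_N$ have bounded masses, and that $\operatorname{Im}F>0$ somewhere. Then $F$ has a pivot $\tau$, and*
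$$\tau_N\to\tau,\qquad \liminf\Lambda(\nu_N)>0.$$

*Proof.* Suppose $q_\tau G_\nu=q_{\tau'}G_{\nu'}$, and let $z\in\overline{\mathbb H}$ be a root of $q_\tau+q_{\tau'}$. If $z$ is real, both terms are nonnegative, so both vanish. If $z\in\mathbb H$, then $q_\tau(z)G_{\nu+\nu'}(z)=0$, so both vanish by (5). Thus $\tau=z=\tau'$.

If $\tau_N\to\infty$ along a subsequence, then $F=\lim|\tau_N|^2G_{\nu_N}$ along it, so $\operatorname{Im}F\le0$ everywhere. This is excluded. Hence every subsequence has a further one along which $\tau_N$ converges to some $\tau$ and $\nu_N$ converges vaguely to some $\nu$. Then $F=q_\tau G_\nu$, so $\nu\neq0$ and $\Lambda(\nu_N)\to\Lambda(\nu)>0$. Uniqueness of the pivot finishes the proof. ∎

## 4. The contours

This section concerns one elementary function and does not involve $N$ or $T$. For $\tau\in U$, define on $U$
$$h(z)=\int_\tau^z\frac{q_\tau(w)\,dw}{w(w-1)}=z-|\tau|^2\log z+|\tau-1|^2\log(z-1)+\text{const},$$
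and let $\Sigma=\{z\in U:\operatorname{Re}h(z)=0\}$.

**Lemma 5.** *$\Sigma$ contains four arcs $\gamma_-,\Gamma_0,\gamma_+,\Gamma_\infty$ that start at $\tau$ and end, respectively, in $(-\infty,0)$, in $(0,1)$, in $(1,\infty)$ and at infinity. They meet only at $\tau$ and lie in $\mathbb H$ apart from their endpoints. Each is parametrized by $s=|h|$, with*
$$h=-is\ \text{ on }\gamma_\pm,\qquad h=is\ \text{ on }\Gamma_0,\Gamma_\infty.$$
*If $\tau$ is real, one of the arcs is the single point $\tau$.*

*Proof.* On the real line, except at $\tau$, we have $h'<0$ in $(0,1)$ and $h'>0$ outside $[0,1]$. So $\operatorname{Re}h$ maps each of the three real intervals bijectively onto $\mathbb R$. Since $h'\to1$ at infinity, the same holds on every horizontal line of height at least $Y$, for $Y$ large. Thus $\Sigma$ has one point in each real interval, is a single arc above height $Y$, and is compact up to height $Y$.

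Call the points of $\Sigma\setminus\{\tau\}$ at heights $0$ and $Y$ *exits*. There are four if $\tau\in\mathbb H$ and three if $\tau$ is real. At each of them $\Sigma$ is transversal to the horizontal line. The same number of arcs of $\Sigma$ leave $\tau$ within $\mathbb H$, because $h\sim c(z-\tau)^2$ in the first case and $h\sim c(z-\tau)^3$ with $c$ real in the second.

Away from $\tau$ we have $h'\ne0$, so $\Sigma$ is a smooth curve along which $\operatorname{Im}h$ is strictly monotone. An arc leaving $\tau$ therefore cannot return to $\tau$ or meet another such arc. By compactness it reaches an exit, so there is exactly one arc for each exit.

Along $\Sigma$ we have $d\operatorname{Im}z=\operatorname{Re}(1/h')\,d\operatorname{Im}h$. At the exits this gives the stated signs. ∎

Now let $\tau$ range over a compact set $\mathcal C\subset U$, and let positive constants $c,C,\delta$ depend only on $\mathcal C$. Since $|\operatorname{Re}h|\to\infty$ uniformly at $0$ and $1$, there is $\delta<\frac18$ with
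$$\Sigma\subset W:=\{z\in\overline{\mathbb H}:|z|\ge2\delta,\ |z-1|\ge2\delta\}.$$

**Lemma 6.** *For $z,w\in\Sigma$, and for each arc $z(s)$ of Lemma 5:*

* (a) $|z|\le C(1+|h(z)|)$;
* (b) $|h(z)-h(w)|\le C|z-w|\,(|h'(z)|+|h'(w)|)$;
* (c) $1/|h'(z)|\le C(1+|h(z)|^{-2/3})$;
* (d) $\int_0^s\operatorname{Im}z(t)\,dt\ge cs^2$.

*Proof.* Part (a) holds because $h\sim z$ at infinity. Since $|z-\bar\tau|\ge|z-\tau|$, we have on $W$
$$c\min(1,|z-\tau|^2)\le|h'(z)|\le C.\tag{6}$$

(b) Assume $|w-\tau|\le|z-\tau|$. Any two points of $W$ are joined in $W$ by a path of length at most $\frac\pi2$ times their distance, so $h$ is Lipschitz on $W$. By (6), this settles the case $|z-\tau|\ge\delta$. Otherwise each $b$ in the segment $[z,w]$ satisfies $|b-\tau|\le|z-\tau|$ and $|b-\bar\tau|\le3|z-\bar\tau|$, so $|h'(b)|\le C|h'(z)|$.

(c) For $|z-\tau|\ge1$ use (6). Otherwise (b) with $w=\tau$, and (6), give $|h(z)|\le C|z-\tau||h'(z)|\le C|h'(z)|^{3/2}$.

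(d) On $W$, both $\arg z$ and $\arg(z-1)$ are within $C\operatorname{Im}z$ of $\{0,\pi\}$. So $\operatorname{Im}h(z)$ is within $C\operatorname{Im}z$ of one of four constants. Hence $\operatorname{Im}z(t)\ge c\operatorname{dist}(t,E)$ for a set $E$ of at most four points. On at least half of $[0,s]$, this distance is at least $s/16$. ∎

## 5. The kernel estimate

Let $\tau$ and $\nu$ be given by Lemma 3, and put $\Lambda=\Lambda(\nu)$. Note that $\Lambda\le n_0+1$.

**Proposition 7.** *For every compact $\mathcal C\subset U$ and every $d\ge1$ there is $C$ with the following property. For all $N$, $T$ and $o$ with $\tau\in\mathcal C$ and $m,\Lambda\ge C$, and all sites $u,v$ within distance $d$ of $o$,*
$$|K(u,v)-K_\tau(u,v)|\le C\big(m^{-1}+\Lambda^{-1/6}\big).$$

*Proof.* Write $u=(x,n)$, $v=(y,k)$ and $l=N-k$. Constants may now also depend on $d$.

**Step 1: monotonicity of $|R|$.** Lemma 3 says that
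$$R'/R=h'G_\nu .$$
This function vanishes at $\tau$, so $R(\tau)\ne0,\infty$. On an arc with $h=\pm is$ we obtain $\frac d{ds}\log R=\pm iG_\nu$. By (5) and Lemma 6(a),
$$\pm\frac d{ds}\log|R(z(s))|\ \ge\ c\Lambda\,\frac{\operatorname{Im}z(s)}{1+s^2}.$$
Lemma 6(d) and an integration by parts give $\int_0^s\frac{\operatorname{Im}z(t)}{1+t^2}dt\ge c\log(1+s^2)$. So for $z\in\Gamma_0\cup\Gamma_\infty$ and $w\in\gamma_\pm$, with $h(z)=is$ and $h(w)=-it$,
$$\left|\frac{R(w)}{R(z)}\right|\le\big[(1+s^2)(1+t^2)\big]^{-c\Lambda}.\tag{7}$$

**Step 2: the remaining factors.** Regard $f=Q_v/Q_o$ and $g=mQ_or_u$ as functions of $z$. At every site near $o$ we have the identities
$$\frac{Q_{v+(1,0)}}{Q_v}=\frac{Z-y}{Z-y+l-1},\qquad\frac{Q_{v+(0,1)}}{Q_v}=\frac{l-1}{Z-y+l-1},\qquad mQ_vr_v=\frac{ml}{(Z-y)(Z-y+l)}.$$
On $W$ these three functions equal $\zeta$, $1-\zeta$ and $\zeta'/\zeta$, up to factors $1+O(1/m)$. Their zeros and poles, and hence those of $f$ and $g$, are real and within $O(1/m)$ of $\{0,1\}$. Multiplying boundedly many of them gives, on $W$,
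$$|f|,|g|\le C(1+|z|)^d,\qquad fg=\zeta^{\,y-x-1}(1-\zeta)^{k-n}\zeta'\cdot\big(1+O(1/m)\big).\tag{8}$$

**Step 3: an exact decomposition.** Let $V$ be the polynomial part of $Rg$, and let $\lambda\in[2\delta,1-2\delta]$ be the endpoint of $\Gamma_0$. In (4), the zeros of $Q_v$ cancel every pole with $y-l<Z<y$. So for large $m$, (4) reads
$$K(u,v)=\sum_{z>\lambda}\operatorname{Res}\frac{fV}{R}-\mathbf 1_{n>k}\sum_{z>\lambda}\operatorname{Res}fg.\tag{9}$$
Both functions are real with real poles. Each sum therefore equals $\frac1\pi\operatorname{Im}$ of the integral along any path in $\overline{\mathbb H}$ that avoids the poles and runs from a large real $\rho$ to $\lambda$.

Let $\Gamma$ run from infinity to $\tau$ along $\Gamma_\infty$, and then to $\lambda$ along $\Gamma_0$. For the first sum in (9), take the path that follows the circle $|z|=\rho$ until it meets $\Gamma$, and then follows $\Gamma$.

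Let $\gamma$ be the closed curve that traverses $\gamma_+\cup\gamma_-$ from right to left and returns along the mirror image. It winds once around every pole of $Rg$. By Cauchy's formula,
$$V(z)=\big(1-\operatorname{ind}_\gamma(z)\big)R(z)g(z)+\frac1{2\pi i}\oint_\gamma\frac{R(w)g(w)}{w-z}\,dw .$$
The arcs $\Gamma_0\setminus\{\tau\}$ and $\Gamma_\infty\setminus\{\tau\}$ do not meet $\gamma$. Their far ends show that the index is $1$ on the first and $0$ on the second.

Substitute this into (9). The first term of $V$ contributes $\frac1\pi\operatorname{Im}\int_\rho^\tau fg=\frac1\pi\operatorname{Im}\int_2^\tau fg$. The second sum in (9) is $\frac1\pi\operatorname{Im}\int_2^{1/2}fg$. In the remaining double integral, the circular arc contributes $O(1/\rho)$, since $f/R=Q_v/P=O(1/|z|)$. Letting $\rho\to\infty$,
$$K(u,v)=\frac1\pi\operatorname{Im}\left[\int_{z_*}^\tau fg\,dz+\frac1{2\pi i}\int_\Gamma\oint_\gamma\frac{R(w)}{R(z)}\,\frac{f(z)g(w)}{w-z}\,dw\,dz\right].\tag{10}$$
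By (8), the single integral contributes $K_\tau(u,v)+O(1/m)$.

**Step 4: the double integral.** Since $|z-\bar w|\ge|z-w|$ for $z,w\in\overline{\mathbb H}$, it suffices to bound the integral of the absolute value over the upper half of $\gamma$. With $s,t$ as in (7), we have $|h(z)-h(w)|=s+t$. Lemma 6(b) and (c) give
$$\frac{|dz|\,|dw|}{|z-w|}\le C\,\frac{|h'(z)|+|h'(w)|}{s+t}\cdot\frac{ds\,dt}{|h'(z)|\,|h'(w)|}\le C\,\frac{1+s^{-2/3}+t^{-2/3}}{s+t}\,ds\,dt.$$
By (7), (8) and Lemma 6(a), for large $\Lambda$ the rest of the integrand is at most
$$C\big[(1+s^2)(1+t^2)\big]^{-c\Lambda/2}\le\frac{C}{1+\Lambda(s^2+t^2)}.$$
In polar coordinates, the double integral is therefore at most
$$C\int_0^\infty\frac{1+r^{-2/3}}{1+\Lambda r^2}\,dr\le C\Lambda^{-1/6}.\qquad∎$$

## 6. Proof of Theorem 1

By Skorokhod's representation theorem, we may assume that the empirical measures converge almost surely. By conditioning and bounded convergence, it then suffices to treat deterministic $T_N$. Since $T_N$ consists of distinct integers, $\mu$ has a density $\varrho\le1$.

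**The map $\tau$ and the local limit.** Let $o_N/N\to a=(\chi,\eta)$ with $0<\eta<1$. Let $R_N,m_N,\tau_N,\nu_N$ be the objects of Section 3 for $T_N$ and $o_N$. Weak convergence gives, for $z\in\mathbb H$,
$$\frac{z(z-1)}{m_N}\,\frac{R_N'(z)}{R_N(z)}\longrightarrow F_a(z):=z(z-1)\Big[G_\mu\big(\chi+(1-\eta)(z-1)\big)-\log\frac z{z-1}\Big].$$
As $y\to+\infty$ we have $F_a(iy)\sim iy\,\eta/(1-\eta)$, so $\operatorname{Im}F_a>0$ somewhere. Apply Lemma 4 to the measures $\nu_N/m_N$. It shows that $F_a$ has a unique pivot, which we call $\tau(a)$, and that
$$\tau_N\to\tau(a),\qquad\Lambda(\nu_N)\to\infty.$$
If $\tau(a)\in U$, Proposition 7 gives $K(o_N+u,o_N+v)\to K_{\tau(a)}(u,v)$ for all $u,v$. By (2), this proves part 2.

The measure in the factorization of $F_a$ has mass $\eta/(1-\eta)$, and $F_a(z)$ is continuous in $a$. So Lemma 4 also shows that $\tau(a)$ is continuous.

**$\tau(a)\in U$ almost everywhere.** We have $F_a(z)=z(z-1)\int\frac{\sigma(t)\,dt}{z-t}$, where
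$$\sigma(t)=\varrho\big(\chi+(1-\eta)(t-1)\big)-\mathbf 1_{[0,1]}(t).$$
Suppose $F_a=q_bG_\nu$ with $b\in\{0,1\}$. Stieltjes inversion gives $t(t-1)\sigma(t)\,dt=(t-b)^2\nu(dt)$. As $r\to0$, it follows that
$$\int_{b-r}^{b+r}|\sigma|\le2r\,\nu\{t:0<|t-b|\le r\}=o(r).$$
But $|\sigma|$ is the rescaled $\varrho$ on one side of $b$ and the rescaled $1-\varrho$ on the other. So the integral is $r+o(r)$ if the distribution function of $\mu$ is differentiable at $\chi+(1-\eta)(b-1)$. This differentiability holds for almost every $a$.

**The law of large numbers.** Fix $j$ and $L$. Let $M_L(v)$ be the fraction of the sites $v+(s,0)$, $0\le s<L$, that have type $j$. Since $\partial\mathcal D$ has area zero,
$$X_N:=N^{-2}\#\{v\in N\mathcal D:\omega_N(v)=j\}=\int_{\mathcal D}M_L(\lfloor Na\rfloor)\,da+o(1),$$
uniformly over tilings. Part 2 holds at almost every $a$, so bounded convergence gives
$$\limsup_{N\to\infty}\ \mathbb E\Big|X_N-\int_{\mathcal D}p_j(\tau(a))\,da\Big|\le\int_{\mathcal D}\big(\operatorname{Var}_{\mathbb P_{\tau(a)}}M_L\big)^{1/2}da.$$

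It remains to check that the variance tends to $0$ as $L\to\infty$. It is zero for real $\tau$. For $\tau\in\mathbb H$, formula (2) shows that the indicators at $v$ and $v'=v+(s,0)$ have covariance
$$-K_\tau(v+e_j,v')\,K_\tau(v'+e_j,v).$$
In (1), integrate in $\zeta$ along the circle $|\zeta|=|\xi|$, starting from $|\xi|$ if $n\le k$ and from $-|\xi|$ if $n>k$. By the Riemann–Lebesgue lemma, the two factors are $o(|\xi|^s)$ and $o(|\xi|^{-s})$. So the covariance tends to $0$ as $s\to\infty$, and hence so does the variance. This proves part 1.

**Liquid points.** By (5), the only possible zero of $F_a=q_{\tau(a)}G_\nu$ in $\mathbb H$ is $\tau(a)$. This gives the statement about (3).

Finally, let $\tilde p_j=p_j\circ\tau$ almost everywhere, with each $\tilde p_j$ continuous and nonzero at $a$. Choose points $a_r\to a$ at which all three equalities hold. The normalized angles of the triangles $\tau(a_r),0,1$ tend to the positive numbers $\tilde p_j(a)$. So the limiting triangle $\tau(a),0,1$ is nondegenerate and has those angles. This proves part 3. ∎

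**Remark (height functions).** The uniform convergence of the height function in [G1, Theorem 4.3] follows as well. Let $H_N(x,n)$ be the number of horizontal lozenges on line $n$ at positions at least $x$. This is the height function up to an affine term, and
$$H_N(x,n)=\#\{k<n:\omega_N(x,k)=1\}.$$
It is $1$-Lipschitz in each variable. So $N^{-1}H_N(\lfloor N\chi\rfloor,\lfloor N\eta\rfloor)$ is within $\varepsilon+o(1)$ of $\varepsilon^{-1}X_N$, taken with $j=1$ and $\mathcal D=[\chi,\chi+\varepsilon]\times[0,\eta]$. Letting $N\to\infty$ and then $\varepsilon\to0$ shows that it converges in probability to a constant. The Lipschitz bound makes the convergence uniform on compact sets. It is uniform on the whole strip by tightness of the boundary measures, since $0\le H_N(x,n)\le H_N(x,N)$ and $0\le n-H_N(x,n)\le N-H_N(x,N)$.
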